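\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,mathtools}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\V}{\mathscr V_J}
\newcommand{\PJ}{\mathbb P_J}
\newcommand{\cyc}{\mathop{\mathfrak S}}
\newcommand{\tN}{\widetilde N}
\newcommand{\Lie}{\mathcal L}

\title[Almost-SKT Manifolds and Bismut--Ricci Flows]{Almost-SKT Manifolds, Steady Solitons and Bismut--Ricci Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Bismut--Ricci flow on almost-SKT manifolds, that is, almost Hermitian manifolds with skew Nijenhuis tensor and closed characteristic torsion. Fino and Saavedra proved short-time existence of a constrained flow with fixed almost complex structure under an ellipticity condition (OE). They also showed that it is stationary on non-integrable six-manifolds.

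We prove that, in every dimension, (OE) forces the structure to be a steady generalized Ricci soliton and the constrained flow to be stationary. In contrast with dimension six, the first Chern class can be nonzero in each even dimension at least ten. Without (OE), the constrained flow has a smooth short-time solution for all compact initial data of real dimension $2n$ if and only if $n\le4$.

Finally, we give an explicit evolution equation for the almost complex structure with which the unprojected Bismut--Ricci flow exists on every compact almost-SKT manifold. This flow preserves the almost-SKT condition and is gauge equivalent to generalized Ricci flow.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M^{2n},g,J)$ be a connected almost Hermitian manifold, with $\omega=g(\cdot,J\cdot)$ and Nijenhuis tensor $N$. A Hermitian connection $\nabla$ with skew torsion $T$ exists exactly when $\tN=g(N(\cdot,\cdot),\cdot)$ is a three-form. It is then unique, and
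\begin{equation}\label{eq:T}
T=d^c\omega+\tN,\qquad d^c\omega=-d\omega(J\cdot,J\cdot,J\cdot);
\end{equation}
see \cite[Theorem~10.1]{FI}. The structure is \emph{almost-SKT} if in addition $dT=0$. We write $\rho$ for the Ricci form of $\nabla$.

For fixed $J$ the two conditions are linear in $\omega$. Let $\mathcal E_J$ be the set of real $(1,1)$-forms satisfying the first, and let $\V$ be the space of smooth real $(1,1)$-forms satisfying both. On a compact manifold, Fino and Saavedra \cite{FS} introduced the constrained Bismut--Ricci flow
\begin{equation}\label{eq:flow}
\partial_t\omega=-\PJ\bigl(\rho_\omega^{1,1}\bigr),\qquad \omega(0)=\omega_0 ,
\end{equation}
where $\PJ$ is the $L^2(g_0)$-orthogonal projection onto $\V$. If $\dim\V=\infty$, we take the projection onto the closure. They proved short-time existence when $\mathcal E_J$ has constant rank and
\begin{equation}\tag{OE}
\alpha\in\mathcal E_{J,x},\quad 0\ne\xi\in T_x^*M,\quad \xi\wedge J^*\xi\wedge\alpha=0\quad\Longrightarrow\quad\alpha=0
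\end{equation}
\cite[Proposition~2.8]{FS}. In the \emph{Nijenhuis-rigid} case $\mathcal E_J=\mathbb R\omega_0$ they found the solution $(1+\mu_0t)\omega_0$. For non-integrable six-manifolds they showed that $\rho=0$ \cite[Theorems~3.5 and 3.16]{FS}. They asked for a non-stationary solution satisfying (OE) in dimension at least ten. They left open both existence without (OE) and the solvability of the equations lifting the evolution to generalized Ricci flow. We take up these three problems.

Our first main result extends the six-dimensional theorem to all dimensions (Theorem~\ref{thm:OE}). Condition (OE) is equivalent to the nondegeneracy of $\tN$ at a single point. When it holds, there are explicit vector fields $V$ and $W$ with
\[
\operatorname{Ric}^\nabla+\nabla V^\flat=0,\qquad \rho=\nabla W^\flat .
\]
Thus $(g,T)$ is a steady generalized Ricci soliton. Moreover $\V$ consists of parallel forms, and $\dim\V\le n/3$. None of this uses compactness. If $M$ is compact, then $\PJ(\rho^{1,1})=0$. So under (OE) every solution of \eqref{eq:flow} is constant, $\mu_0$ is always zero, and the example asked for in \cite[Section~7]{FS} does not exist. The stronger conclusion $\rho=0$ is special to dimension six: for every $n\ge5$ we construct a compact Nijenhuis-rigid almost-SKT manifold with $c_1\ne0$ in real cohomology (Theorem~\ref{thm:c1}).

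Our second main result determines the dimensions in which (OE) can be removed. For $n\le4$, equation \eqref{eq:flow} has a unique smooth short-time solution for every compact almost-SKT initial datum (Theorem~\ref{thm:eight}). This includes real dimension eight, where (OE) never holds. For every $n\ge5$ there is an almost-SKT structure on
\[
S^3\times S^3\times\mathbb{CP}^2\times T^{2n-10}
\]
for which $\PJ(\rho^{1,1})$ is not smooth, so that no smooth solution exists (Theorem~\ref{thm:illposed}).

Our third main result is that the difficulty disappears once $J$ moves. We exhibit an endomorphism $K$, bilinear in $N$ and $T$, for which the system
\begin{equation}\label{eq:newflow}
\partial_tg=\rho^{1,1}(\cdot,J\cdot),\qquad \partial_tJ=K
\end{equation}
has a unique almost-SKT solution starting from \emph{any} compact almost-SKT manifold (Theorem~\ref{thm:moving}). The first equation is the unprojected Bismut--Ricci equation. The solution is gauge equivalent to generalized Ricci flow and exists as long as the curvature stays bounded. For $N=0$ it is the pluriclosed flow. The proof shows that, on a compact manifold, generalized Ricci flow preserves $\nabla$-parallel tensors both forward and backward in time (Theorem~\ref{thm:hol}).

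The starting point is the identity $\nabla N=0$, which is not new. It is due to Delius, Ro\v cek, Sevrin and van Nieuwenhuizen \cite{DRSV}; see also \cite[Section~4.1]{HPS} and, in dimension eight, \cite{Iv}. The soliton equation was known under the assumption $\rho=0$ \cite{FI,IS,KS}, which our examples do not satisfy. For integrable $J$, existence of the flow and the gauge equivalence are theorems of Streets and Tian \cite{ST1,ST2}. For Ricci flow, preservation of holonomy is due to Hamilton \cite{Ham} and Kotschwar \cite{Ko}. The origin of our two constructions is indicated in Section~\ref{sec:ex}.

Section~\ref{sec:id} proves the basic curvature identity, and Section~\ref{sec:OE} applies it under (OE). Section~\ref{sec:eight} treats dimension eight. Section~\ref{sec:ex} contains the examples, Section~\ref{sec:moving} the flow with moving $J$, and Section~\ref{sec:q} some remaining questions.

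\section{The Nijenhuis form and the Ricci tensor}\label{sec:id}

\subsection{Conventions}
Let $T$ be a closed three-form on $(M,g)$, and put $\nabla=\nabla^g+\frac12T$ and $\nabla^-=\nabla^g-\frac12T$. Repeated indices are summed, $\{e_a\}$ is an orthonormal frame, and $\mathfrak S$ denotes a cyclic sum. We set
\begin{gather*}
R(X,Y,Z,U)=g\bigl(([\nabla_X,\nabla_Y]-\nabla_{[X,Y]})Z,U\bigr),\\
r(X,Y)=\operatorname{Ric}^\nabla(X,Y)=R(e_a,X,Y,e_a),\\
\sigma(X,Y,Z,U)=\cyc_{X,Y,Z}g(T(X,Y),T(Z,U)).
\end{gather*}
The following standard identities hold because $dT=0$; see \cite{FI}, \cite[Chapter~3]{GFS} and \cite[Section~2.1]{Iv}:
\begin{gather}
(\nabla_XT)(Y,Z,U)=\cyc_{Y,Z,U}R(X,Y,Z,U),\label{eq:B1}\\
\cyc_{X,Y,Z}(\nabla_XT)(Y,Z,U)-(\nabla_UT)(X,Y,Z)+2\sigma(X,Y,Z,U)=0,\label{eq:dT}\\
R^-(X,Y,Z,U)=R(Z,U,X,Y),\qquad r=\operatorname{Ric}^g-\tfrac14T^2-\tfrac12\delta T.\label{eq:pair}
\end{gather}
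As in \cite[Section~6]{FS}, we normalize generalized Ricci flow as
\begin{equation}\label{eq:GRF}
\partial_tg=-\operatorname{Sym}r,\qquad \partial_tT=d(\operatorname{Skew}r)=-\tfrac12d\delta T .
\end{equation}

Now let $(g,J)$ be almost-SKT. Subscripts $j,k,l,m$ and their conjugates refer to a unitary frame $\{\varepsilon_j\}$ of $T^{1,0}M$. Since $\nabla J=0$, we have $R_{XYjk}=0$. Put $\Psi=T^{3,0}$, so that $\tN=4(\Psi+\overline\Psi)$. The Lee form is given by $\theta_j=-T_{jk\bar k}$ and $\theta_{\bar j}=T_{\bar jk\bar k}$, and the Ricci form by $\rho(X,Y)=\frac12R(X,Y,e_a,Je_a)$. Tracing \eqref{eq:B1} gives the known formula \cite{FI}
\begin{equation}\label{eq:rho}
\rho(X,Y)=(r+\nabla\theta)(X,JY).
\end{equation}

\begin{lem}[\cite{DRSV,HPS}]\label{lem:par}
On an almost-SKT manifold, $\nabla N=0$.
\end{lem}

\begin{proof}
Take $(Y,Z,U)=(\varepsilon_j,\varepsilon_k,\varepsilon_l)$ in \eqref{eq:B1}. All three curvature terms vanish.
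\end{proof}

Let $\cS$ be the span of the values of $N$, and let $\cH=\{X:N(X,\cdot)=0\}$. These subbundles are $J$-invariant and depend only on $J$. For \emph{every} almost-SKT metric compatible with $J$, the splitting
\[
TM=\cS\oplus\cH
\]
is orthogonal and parallel. We call $N$ \emph{nondegenerate} if $\cH=0$.

\subsection{The basic identity}
Define $(2,0)$-forms $\beta$ and $\kappa$ by
\begin{equation}\label{eq:beta}
\beta_{jk}=\tfrac12\bigl(\Psi_{jlm}T_{k\bar l\bar m}-\Psi_{klm}T_{j\bar l\bar m}\bigr),\qquad
\kappa=\beta-\iota_{\theta^\sharp}\Psi .
\end{equation}
The map $X\mapsto\iota_X\Psi$ embeds $\cS$ in $\Lambda^{2,0}$. Let $V\in\Gamma(\cS)$ be the vector field for which $\iota_V\Psi$ is the orthogonal projection of $\beta$ onto the image. Set $W=J(V-\pi_\cS\theta^\sharp)$, where $\pi_\cS$ is the projection onto $\cS$.

\begin{prop}\label{prop:key}
On any almost-SKT manifold, for $X\in TM$ and $Y\in\cS$,
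\begin{equation}\label{eq:key}
r(X,Y)=-g(\nabla_XV,Y),\qquad \rho(X,Y)=g(\nabla_XW,Y).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:B1}, $\nabla_XT_{k\bar l\bar m}=R_{X\bar mk\bar l}-R_{X\bar lk\bar m}$. Since $\Psi$ is parallel,
\[
\nabla_X\beta_{jk}=R_{X\bar mj\bar l}\Psi_{lkm}+R_{X\bar mk\bar l}\Psi_{jlm}.
\]
The curvature annihilates $\Psi$, that is,
\[
R_{XYj\bar l}\Psi_{lkm}+R_{XYk\bar l}\Psi_{jlm}+R_{XYm\bar l}\Psi_{jkl}=0 .
\]
Take $Y=\bar\varepsilon_m$ and sum over $m$. As $R_{X\bar mm\bar l}=r_{X\bar l}$, we obtain
\[
\nabla_X\beta=-\iota_{r(X,\cdot)^\sharp}\Psi .
\]
The embedding and the projection which define $V$ are parallel. Hence $\nabla_XV=-\pi_\cS\,r(X,\cdot)^\sharp$, which is the first identity. The second follows from \eqref{eq:rho}.
\end{proof}

\begin{cor}\label{cor:div}
Let $\alpha$ be a parallel two-form with $\iota_X\alpha=0$ for all $X\in\cH$. Then $\langle\rho,\alpha\rangle$ is the divergence of a section of $\cS$.
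\end{cor}

\begin{proof}
By \eqref{eq:key}, $2\langle\rho,\alpha\rangle=\alpha(e_a,\nabla_{e_a}W)=g(e_a,\nabla_{e_a}U)$ with $U=\alpha(\cdot,W)^\sharp$. The last expression is $\operatorname{div}U$, because the torsion is skew.
\end{proof}

\section{Rigidity and stationarity under (OE)}\label{sec:OE}

We write a real $(1,1)$-form as $\alpha=h(\cdot,J\cdot)$, with $h=g(A\cdot,\cdot)$ and $A$ self-adjoint and $J$-linear. Then $\alpha\in\mathcal E_J$ if and only if
\begin{equation}\label{eq:centre}
\tN(AX,Y,Z)=\tN(X,AY,Z)\qquad\text{for all }X,Y,Z.
\end{equation}
In particular $\mathcal E_J$ is invariant under parallel transport, so its rank is always constant. If $\alpha$ is \emph{supported on $\cH$}, meaning that $A|_\cS=0$, then \eqref{eq:centre} holds. In that case \eqref{eq:T} shows that $\alpha\in\V$ if and only if $dd^c\alpha=0$.

\begin{prop}[Admissible variations]\label{prop:adm}
Let $(M,g,J)$ be almost-SKT.
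\begin{enumerate}
\item There is locally a parallel orthogonal splitting $\cS=\cS_1\oplus\dots\oplus\cS_s$ into complex subbundles of rank at least three, with the following property. An endomorphism $A$ as above satisfies \eqref{eq:centre} if and only if it is a scalar $f_a$ on each $\cS_a$.
\item If $\alpha\in\V$, then $A|_\cS$ is parallel, and $\Lie_Yh$ vanishes on $\cH\times\cH$ for every $Y\in\Gamma(\cS)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A solution of \eqref{eq:centre} preserves $\cH$, hence $\cS$, and its restriction to $\cH$ is arbitrary. For two solutions $A,B$ we use the classical argument for the centre of a form \cite{Har}:
\begin{align*}
\tN(ABX,Y,Z)&=\tN(BX,AY,Z)=\tN(X,AY,BZ)\\
&=\tN(AX,Y,BZ)=\tN(BAX,Y,Z).
\end{align*}
So the restrictions to $\cS$ commute, and they form a unital algebra $\mathcal C$ of self-adjoint operators. This algebra is spanned by its minimal projections $\Pi_1,\dots,\Pi_s$, whose images we call $\cS_a$. By \eqref{eq:centre}, $\tN=\sum\tN_a$ with $\tN_a$ nondegenerate on $\cS_a$. Hence $\cS_a$ has complex rank at least three. The bundle of algebras $\mathcal C$ is parallel, and each fibre has finitely many idempotents. Therefore the $\Pi_a$ are locally defined parallel sections, and every smooth idempotent section of $\mathcal C$ is parallel.

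(2) On a small open set, $g'=g+\epsilon h$ is almost-SKT for small $\epsilon>0$, with Nijenhuis form $\sum(1+\epsilon f_a)\tN_a$. Each $\Pi_a$ is an idempotent section of the algebra $\mathcal C'$ of $g'$, so it is $\nabla'$-parallel. By Lemma~\ref{lem:par} applied to $g'$,
\[
\bigl|(1+\epsilon f_a)\tN_a\bigr|^2_{g'}=(1+\epsilon f_a)^{-1}|\tN_a|_g^2
\]
is constant. Since $|\tN_a|_g$ is a nonzero constant, $f_a$ is constant. Finally, for $X\in\cH$ we have $(\Lie_Yg')(X,X)=2g'(\nabla'_XY,X)=0$. The same holds for $g$, hence for $h$.
\end{proof}

\begin{thm}\label{thm:OE}
Let $(M^{2n},g,J)$ be almost-SKT. Then \emph{(OE)} holds at one point if and only if it holds everywhere, if and only if $N$ is nondegenerate. In this case:
\begin{enumerate}
\item $\V$ consists of $\nabla$-parallel forms, and $\dim\V\le n/3$;
\item $r+\nabla V^\flat=0$, so $(g,T)$ is a steady generalized Ricci soliton;
\item $\rho=\nabla W^\flat$, and $W$ is a Killing field;
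\item if $M$ is compact, then $\PJ(\rho^{1,1})=0$, and the unique solution of \eqref{eq:flow} starting at $\omega$ is constant.
\end{enumerate}
\end{thm}

\begin{proof}
If $\cH\ne0$, take $\xi\ne0$ annihilating $\cS$. Then $\alpha=\xi\wedge J^*\xi$ violates (OE), as in \cite[Proposition~3.8]{FS}. Suppose that $\cH=0$. The equation $\xi\wedge J^*\xi\wedge\alpha=0$ says that $\alpha$ vanishes on the complex hyperplane $\ker\xi\cap\ker J^*\xi$. This hyperplane meets each $\cS_a$ in a nonzero complex subspace. Hence all $f_a$ vanish, and (OE) holds.

Assertion (1) follows from Proposition~\ref{prop:adm}. The two formulas in (2) and (3) are \eqref{eq:key}. By \eqref{eq:pair}, the symmetric and skew parts of the first are
\[
\operatorname{Ric}^g-\tfrac14T^2+\tfrac12\Lie_Vg=0,\qquad \delta T=dV^\flat-\iota_VT .
\]
Thus the velocity of \eqref{eq:GRF} is $\frac12(\Lie_Vg,\Lie_VT)$. Also $\Lie_Wg=2\operatorname{Sym}\nabla W^\flat=0$.

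For (4), every $\alpha\in\V$ is parallel, so $\int_M\langle\rho,\alpha\rangle\,dV_g=0$ by Corollary~\ref{cor:div}. Uniqueness holds because \eqref{eq:flow} is an ordinary differential equation on an open subset of $\V$.
\end{proof}

\begin{remark}\label{rem:six}
If $n=3$ and $N\ne0$, then $N$ is nondegenerate, and
\[
\beta_{12}=\Psi_{123}(T_{\bar31\bar1}+T_{\bar32\bar2})=\Psi_{123}\theta_{\bar3}.
\]
Hence $\kappa=0$, $W=0$ and $\rho=0$, which recovers \cite[Theorem~3.16]{FS}. In any dimension, part (1) removes compactness from the uniqueness of rigid metrics \cite[Theorem~3.4]{FS}. Parts (2) and (4) show that under (OE) the lifting equations of \cite[Theorem~6.6]{FS} are solved by $X=\frac12V$ with no further variation of $J$.
\end{remark}

\section{The constrained flow in dimension at most eight}\label{sec:eight}

Suppose that $n=4$ and $N\ne0$. Every three-form on $\mathbb C^4$ is decomposable, so $\cS$ and $\cH$ have complex ranks three and one. Write $\omega=\omega_\cS+\omega_\cH$. By Proposition~\ref{prop:adm}, each element of $\V$ has the form $c\,\omega+f\omega_\cH$, where $c$ is constant and $df|_\cS=0$.

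\begin{prop}\label{prop:dich}
If $n=4$ and $N\ne0$, then $\V=\mathbb R\omega$ or $\cS$ is integrable.
\end{prop}

\begin{proof}
Take $\varepsilon_0\in\cH^{1,0}$ and $\varepsilon_1,\varepsilon_2,\varepsilon_3\in\cS^{1,0}$. For sections $Y,Y'$ of $\cS$ put
\[
\Phi(Y,Y')=T(\varepsilon_0,Y,Y')=-g([Y,Y'],\varepsilon_0).
\]
Then $\Phi$ is a section of $(\cH^{1,0})^*\otimes\Lambda^2\cS^*$, and it vanishes exactly when $\cS$ is integrable. We have $\Phi^{2,0}=0$ by the definition of $\cH$. By \eqref{eq:B1},
\begin{equation}\label{eq:dPhi}
(\nabla_X\Phi)(Y,Y')=R(X,\varepsilon_0,Y,Y'),
\end{equation}
so $\Phi^{0,2}$ is parallel. Evaluating \eqref{eq:dT} on $\varepsilon_0,\dots,\varepsilon_3$ gives $0=\sigma_{0123}=\Psi_{123}\Phi_{j\bar j}$. Thus $\Phi^{1,1}$ is primitive.

Suppose that $0\ne\alpha=f\omega_\cH\in\V$, and let $\tau=d^c\alpha$ be the corresponding variation of the torsion. The formula $T(\varepsilon_0,Y,Y')=-g([Y,Y'],\varepsilon_0)$ also holds for the metrics of $\omega+\epsilon\alpha$. Hence $\tau(\varepsilon_0,Y,Y')=f\Phi(Y,Y')$. On the other hand, the definition of $d^c$ gives
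\[
\tau_{0\bar j\bar k}=i\,d\alpha(\bar\varepsilon_j,\bar\varepsilon_k,\varepsilon_0)=f\,g([\bar\varepsilon_j,\bar\varepsilon_k],\varepsilon_0)=-f\Phi_{\bar j\bar k}.
\]
So $f\Phi^{0,2}=0$, and the parallel tensor $\Phi^{0,2}$ vanishes identically. Since $\tau$ vanishes on $\Lambda^3\cS$, we get $0=d\tau|_\cS=2f\,\Phi\wedge\overline\Phi$. For a primitive $(1,1)$-form, $\Phi\wedge\overline\Phi\wedge\omega_\cS$ is a nonzero multiple of $|\Phi|^2\omega_\cS^3$. Hence $\Phi=0$ on the open set where $f\ne0$.

It remains to prove unique continuation. Let $d_\cS$ and $\delta_\cS$ be the skew-symmetrization and minus the trace of $\nabla$ along $\cS$. By \eqref{eq:dPhi} we have $\nabla_{\varepsilon_0}\Phi=0$, and with \eqref{eq:B1} also $d_\cS\Phi=-(\nabla_{\varepsilon_0}T)|_\cS$. Then \eqref{eq:dT} gives
\[
d_\cS\Phi=-\sigma(\cdot,\cdot,\cdot,\varepsilon_0)|_\cS .
\]
Each term on the right contains a factor $\Phi$ or $\overline\Phi$, so this is a smooth real-linear expression of order zero in $\Phi$. The same is true of $\delta_\cS\Phi$, because $*_\cS\Phi=\pm\Phi\wedge\omega_\cS$ and $\omega_\cS$ is parallel. The operators $\nabla^*\nabla$ and $d_\cS\delta_\cS+\delta_\cS d_\cS-2\nabla_{\bar\varepsilon_0}\nabla_{\varepsilon_0}$ have the same principal symbol. Therefore, locally,
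\[
|\nabla^*\nabla\Phi|\le C(|\Phi|+|\nabla\Phi|).
\]
By Aronszajn's theorem \cite{Ar}, a section which satisfies this inequality and vanishes on an open set is zero.
\end{proof}

\begin{thm}\label{thm:eight}
On every compact almost-SKT manifold of real dimension at most eight, \eqref{eq:flow} has a unique smooth short-time solution.
\end{thm}

\begin{proof}
If $N=0$, then $\rho^{1,1}_\omega\in\V$ for every pluriclosed $\omega$, and \eqref{eq:flow} is the pluriclosed flow \cite{ST1}. If $N\ne0$, then $n\ge3$, and the case $n=3$ is covered by Theorem~\ref{thm:OE}. If $\V=\mathbb R\omega_0$, the flow is an ordinary differential equation. So let $n=4$ and let $\cS$ be integrable. Unprimed quantities refer to the initial metric.

For $Y\in\Gamma(\cS)$ we have $(\Lie_Yg)|_\cH=0$ and $\nabla^g_YY=\nabla_YY\in\cS$. So $\cS$ defines a Riemannian foliation with totally geodesic leaves; compare \cite{St}. If $f$ is basic, that is, constant on the leaves, then $f\omega_\cH$ is closed. Hence $\V$ consists exactly of the forms
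\[
\omega'=c\,\omega_\cS+f\omega_\cH,\qquad c\in\mathbb R,\quad f\text{ basic}.
\]
Let $\omega'$ be positive. Its connection $\nabla'$ preserves a complex volume form on $\cS$, so $\rho'$ is the Ricci form of $\nabla'|_\cH$. Define a one-form $w$, vanishing on $\cH$, by $\pi_\cH T(Y,X)=w(Y)JX$ for $Y\in\cS$ and $X\in\cH$. For sections $X,X'$ of $\cH$ we have
\[
T'(Y,X,X')=-g'([X,X'],Y)=c\,T(Y,X,X').
\]
Thus $\nabla'|_\cH$ is the transverse Levi-Civita connection of $fg|_\cH$ plus $cf^{-1}w\otimes J$. If $k$ is the transverse Gauss curvature of $g$, it follows that
\[
\rho'=\bigl(k-\tfrac12\Delta\log f\bigr)\omega_\cH+c\,d(f^{-1}w).
\]
Here $\Delta$ is the Laplacian of $g$. It agrees with the transverse Laplacian on basic functions, since the leaves are minimal.

The form $df\wedge w$ is orthogonal to $\omega_\cS$ and $\omega_\cH$. In particular $\langle\rho',\omega_\cS\rangle=cf^{-1}\langle\rho,\omega_\cS\rangle$. Its integral is zero by Corollary~\ref{cor:div}, because $f$ is basic. Let $P$ be the $L^2$-projection onto the closure of the basic functions. Then \eqref{eq:flow} is equivalent to $c\equiv1$ and
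\begin{equation}\label{eq:scalar}
\partial_tf=\tfrac12\Delta\log f-k-f^{-1}P\langle dw,\omega_\cH\rangle,\qquad f(0)=1,
\end{equation}
with $f(t)$ basic.

In foliated coordinates, $\Delta$ is the transverse Laplacian plus terms containing a leafwise derivative, and likewise for $|df|^2$. Suppose that $f$ solves the heat equation, or solves \eqref{eq:scalar} with smooth basic coefficients. Differentiating along the leaves shows that $df|_\cS$ solves a homogeneous linear parabolic system. So $f$ remains basic if it is basic initially. In particular, the self-adjoint operator $e^{t\Delta}$ commutes with $P$. Hence $P$ commutes with $\Delta$ and maps smooth functions to smooth basic functions. Equation \eqref{eq:scalar} is therefore a scalar parabolic equation on $M$ with smooth basic coefficients. It has a unique smooth short-time solution, and this solution is basic.
\end{proof}

\section{Examples and constructions}\label{sec:ex}

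For a compact Lie group with a bi-invariant metric, $\vartheta=x^{-1}dx$ denotes the Maurer--Cartan form and $\chi(X,Y,U)=\langle[X,Y],U\rangle$ the Cartan form. In the $j$-th copy of $SU(2)$ we write $H_j=\operatorname{diag}(i,-i)$. We choose a root vector $E_j$ with $[H_j,E_j]=2iE_j$ and $\langle E_j,\overline E_j\rangle=1$.

\subsection{Rigid examples with nonzero first Chern class}
The metric and torsion in the next lemma are those of an asymmetrically gauged WZW model \cite{FOS}, a case of the reduction in \cite{BCG}. Related homogeneous examples appear in \cite{PR}. We include a direct proof.

\begin{lem}\label{lem:biq}
Let $G$ be a compact Lie group with a bi-invariant metric. Let $Z,v\in\mathfrak g$ be unit vectors such that $x\mapsto e^{-tv}xe^{tZ}$ is a free circle action, and put $M=G/S^1$ and $\mathfrak m=Z^\perp$. Then $TM\cong G\times_{S^1}\mathfrak m$. Moreover, every orthogonal complex structure on $\mathfrak m$ commuting with $\operatorname{ad}_Z$ defines an almost-SKT structure on $M$, with $\Psi=-(\chi|_{\mathfrak m})^{3,0}$.
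\end{lem}

\begin{proof}
Put $w=\operatorname{Ad}_{x^{-1}}v$. The generator $\xi$ of the action satisfies $\vartheta(\xi)=Z-w$, so $\varphi=1-\langle Z,w\rangle=\frac12|Z-w|^2$ is positive. The forms $\zeta=\langle Z,\vartheta\rangle$ and $\eta=\langle w,\vartheta\rangle$ are invariant, and
\[
\zeta(\xi)=\varphi=-\eta(\xi),\qquad \iota_\xi\chi=-d(\zeta+\eta).
\]
Thus $b=-\eta/\varphi$ is a connection form on $G\to M$. The form $e=\vartheta-\varphi^{-1}\zeta\otimes(Z-w)$ is horizontal, equivariant and $\mathfrak m$-valued. It identifies $TM$ with $G\times_{S^1}\mathfrak m$, and so defines $g$ and $J$.

The connection induced by $b$ is Hermitian, with torsion $de+b\wedge[Z,e]$. Evaluate this on left-invariant fields $X,Y\in\mathfrak m$ and pair with $U\in\mathfrak m$. The result is
\[
-\chi(X,Y,U)+\cyc_{X,Y,U}b(U)\langle Z,[X,Y]\rangle=(-\chi-b\wedge d\zeta)(X,Y,U).
\]
So the torsion is skew, and on $\ker\zeta$ it agrees with the closed invariant form $-\chi+d(b\wedge\zeta)$. The latter is basic, because $\iota_\xi(b\wedge\zeta)=\zeta+\eta$. Hence $dT=0$. Finally, $d\zeta|_{\mathfrak m}$ has type $(1,1)$, which gives the formula for $\Psi$.
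\end{proof}

\begin{thm}\label{thm:c1}
For every $n\ge5$ there is a compact Nijenhuis-rigid almost-SKT manifold $M^{2n}$ with $c_1(TM,J)\ne0$ in $H^2(M,\mathbb R)$. In particular it satisfies \emph{(OE)}, and $\rho\not\equiv0$.
\end{thm}

\begin{proof}
Write $n=2q-1$ or $n=2q$, with $q\ge3$. Take $G=SU(2)^q\times G'$, where $G'=T^{q-1}$ if $n$ is odd and $G'=SU(2)\times T^{q-2}$ if $n$ is even. Let $Z=H_1+\dots+H_q$ and $v=2H_1$, and scale the factors so that $|Z|=|v|=1$. The action is free, since it is free on the second factor.

Let $\mathfrak t_0$ be the orthogonal complement of $Z$ in the span of the $H_j$. The kernel of $\operatorname{ad}_Z$ in $\mathfrak m$ is $\mathfrak m_0=\mathfrak t_0\oplus\mathfrak g'$. Choose an orthogonal $J$ on $\mathfrak m_0$ as follows. For $n$ odd, it exchanges $\mathfrak t_0$ and $\mathfrak g'$. For $n$ even, it exchanges $\mathfrak t_0\oplus\mathbb Ry$ and $\mathfrak{su}(2)\oplus\mathbb R^{q-3}$, where $y$ is central and $Jy\in\mathfrak{su}(2)$. Extend $J$ by
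\[
\mathfrak m^{1,0}=\mathbb Cu\oplus U\oplus\mathfrak m_0^{1,0},\qquad u=\sum\overline E_j,\qquad U=\Bigl\{\sum a_jE_j:\sum a_j=0\Bigr\}.
\]
The three summands have $\operatorname{ad}_Z$-weights $-2i$, $2i$ and $0$. Hence
\[
\Psi=u^*\wedge\varsigma+\Psi_0,\qquad \varsigma\in U^*\otimes(\mathfrak m_0^{1,0})^*,\quad\Psi_0\in\Lambda^3(\mathfrak m_0^{1,0})^*.
\]
The formula $\chi(\sum t_jH_j,\sum a_jE_j,u)=2i\sum t_ja_j$ defines a perfect pairing of $\mathfrak t_0\otimes\mathbb C$ with $U$. Since $\mathfrak m_0^{1,0}$ projects onto $\mathfrak t_0\otimes\mathbb C$, the two-form $\varsigma$ has rank $2q-2$. So $\Psi$ is nondegenerate for $n$ odd. For $n$ even, the only possible kernel is spanned by $y-iJy$. But $\Psi_0$ is the pull-back of a volume form under the surjection $\mathfrak m_0^{1,0}\to\mathfrak{su}(2)\otimes\mathbb C$, and it does not annihilate this vector. Thus $\Psi$ is nondegenerate in both cases.

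The connected group $\operatorname{Ad}(e^{tZ})$ preserves $\Psi$, hence each summand $\cS_a$ of Proposition~\ref{prop:adm}. So the weight line $\mathbb Cu$ lies in one summand. That summand has rank at least $1+\operatorname{rank}\varsigma\ge n-1$, which leaves no room for another. This proves rigidity.

The weights on $\mathfrak m^{1,0}$ add up to $2i(q-2)\ne0$, so $\rho$ is a nonzero constant multiple of the curvature $db$. If $db$ were exact on $M$, then $G$ would carry a closed one-form with nonzero integral over an orbit. This is impossible, because the orbits lie in copies of $SU(2)^q$.
\end{proof}

The range $n\ge5$ is optimal. For $2\le n\le4$, condition (OE) forces $n=3$, and then $\rho=0$.

\subsection{Initial data with no smooth solution}
The next construction is a TsT deformation \cite{LM} of a product. Such deformations are built from T-dualities, which preserve the almost-SKT condition \cite[Theorem~1.1]{Cu}. We need explicit formulas and verify them directly.

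Let $G=SU(2)\times SU(2)$ carry a bi-invariant metric $g_1$ with $|H_1|=|H_2|$. Let $J_1$ be the left-invariant almost complex structure with
\[
\mathfrak g^{1,0}=\operatorname{span}\{E_1-E_2,\ \overline E_1+\overline E_2,\ H_1+iH_2\}.
\]
It is almost-SKT, with torsion $T_1=-\chi$ and $\Psi\ne0$. Let $Z$ be the unit left-invariant field along $H_1+H_2$, and put $\zeta=Z^\flat$. Then $Z$ preserves $g_1$ and $J_1$. The form $d\zeta=\iota_ZT_1$ has type $(1,1)$, and $d\zeta\wedge d\zeta\ne0$. Also, $Z^\perp$ generates $\mathfrak g$.

Let $(F,I,g_0)$ be a compact K\"ahler manifold with a holomorphic Killing field $v$ such that $|v|<2$. Put
\[
\nu=\tfrac12g_0(v,\cdot),\qquad g_F=g_0-\nu^2-(I^*\nu)^2>0 .
\]
Then $d\nu$ has type $(1,1)$, and $I^*\nu=\frac12\iota_v\omega_0$ is closed. On $M=G\times F$ define
\[
p=d\operatorname{pr}_F-\,\zeta\otimes v,\qquad e=\vartheta+(\nu\circ p)\otimes Z .
\]
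The map $(e,p):TM\to\mathfrak g\oplus TF$ is a composition of two shears, hence a volume-preserving isomorphism. Let $(g,J)$ be the pull-back of $(g_1\oplus g_F,J_1\oplus I)$.

\begin{lem}\label{lem:tst}
The structure $(g,J)$ is almost-SKT, with $\cS=\ker p$ and $\cH=\ker e$. Write $\hat\alpha=p^*\alpha$ for a form $\alpha$ on $F$. Then $\V$ consists of the forms $c\,\omega+\hat\alpha$, where $c\in\mathbb R$ and $\alpha=h(\cdot,I\cdot)$ is a $v$-invariant real $(1,1)$-form satisfying
\begin{equation}\label{eq:cond}
h(v,v)=0,\qquad \iota_vd^c\alpha+d\,\iota_{Iv}\alpha=0,\qquad dd^c\alpha=0 .
\end{equation}
\end{lem}

\begin{proof}
For a form $\alpha$ on $F$ we have $\hat\alpha=\alpha-\zeta\wedge\iota_v\alpha$. For a left-invariant form $\gamma$ on $G$, put $\gamma'=e^*\gamma=\gamma+\hat\nu\wedge\iota_Z\gamma$. Cartan's formula gives
\begin{align*}
d\hat\alpha&=\widehat{d\alpha}-d\zeta\wedge\widehat{\iota_v\alpha}+\zeta\wedge\widehat{\Lie_v\alpha},\\
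d\gamma'&=(d\gamma)'+d\hat\nu\wedge(\iota_Z\gamma)'-\hat\nu\wedge(\Lie_Z\gamma)'.
\end{align*}
In particular $d\zeta=(d\zeta)'$ and $d\hat\nu$ have type $(1,1)$. Now let $\alpha$ and $\gamma$ be $(1,0)$-forms. The displayed formulas show that $(d\hat\alpha)^{0,2}=0$ and $(d\gamma')^{0,2}=((d\gamma)^{0,2})'$. Hence $\tN=\tN_1'$. This is a three-form, and it determines $\cS$ and $\cH$ as stated.

For an invariant $(1,1)$-form $\alpha=h(\cdot,I\cdot)$, put $\lambda=\iota_{Iv}\alpha=h(v,\cdot)$. Then
\begin{align}
d^c\hat\alpha&=\widehat{d^c\alpha}-d\zeta\wedge\hat\lambda,\notag\\
dd^c\hat\alpha&=\widehat{dd^c\alpha}-d\zeta\wedge p^*(\iota_vd^c\alpha+d\lambda)+h(v,v)\,d\zeta\wedge d\zeta .\label{eq:ddc}
\end{align}
We have $\omega=\omega_1'+\hat\omega_0-\hat\nu\wedge I^*\nu$, and the same formulas give
\begin{gather*}
d^c\omega_1'+\tN=T_1+\hat\nu\wedge d\zeta+d\hat\nu\wedge(\zeta+\hat\nu),\\
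d^c\hat\omega_0=-2\hat\nu\wedge d\zeta,\qquad d^c(\hat\nu\wedge I^*\nu)=d\hat\nu\wedge\hat\nu .
\end{gather*}
So $T=T_1+d(\hat\nu\wedge\zeta)$, which is closed.

By Proposition~\ref{prop:adm}, an element of $\V$ is $c\,\omega$ plus a form supported on $\cH$. The latter corresponds under $p$ to a family $h_x$ of Hermitian forms on $F$, indexed by $x\in G$. For $X\in\mathfrak g$, the field $\tilde X=X+\zeta(X)v$ is tangent to $\cS$. For a vector field $Y$ on $F$, the field $\tilde Y=Y-\nu(Y)\tilde Z$ is tangent to $\cH$. These satisfy $p(\tilde Y)=Y$ and $p[\tilde X,\tilde Y]=\zeta(X)[v,Y]$. Proposition~\ref{prop:adm}(2) therefore gives
\[
Xh_x+\zeta(X)\Lie_vh_x=0 .
\]
Since $Z^\perp$ generates $\mathfrak g$, the form $h_x$ is independent of $x$, and then it is $v$-invariant. Finally, the three terms of \eqref{eq:ddc} have different degrees along $\cS$. So $dd^c\hat\alpha=0$ is equivalent to \eqref{eq:cond}.
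\end{proof}

\begin{thm}\label{thm:illposed}
For every $n\ge5$ there is an almost-SKT structure on $S^3\times S^3\times\mathbb{CP}^2\times T^{2n-10}$ for which $\PJ(\rho^{1,1})$ is not smooth. Consequently \eqref{eq:flow} has no solution with this initial datum that is smooth on $M\times[0,\epsilon)$.
\end{thm}

\begin{proof}
Let $z=(z_1,z_2)$ be affine coordinates on $\mathbb{CP}^2$, and let $v$ be a small multiple of the generator of $z\mapsto e^{it}z$. Choose a $U(2)$-invariant K\"ahler metric which is Euclidean near $z=0$. Perturb its potential by a $U(2)$-invariant cut-off of $\tau|z_1|^6$, with $\tau\neq0$ small, so that the potential near the origin is
\[
|z_1|^2+|z_2|^2+\tau|z_1|^6 .
\]
Let $(F,g_0)$ be the product with a flat torus, and apply Lemma~\ref{lem:tst}.

Suppose that $\PJ(\rho^{1,1})$ is smooth. The equations defining $\V$ pass to distributional limits, so it lies in $\V$. Write it as $-c\,\omega-\hat\alpha$, with $\alpha=h(\cdot,I\cdot)$ as in the lemma. Then
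\[
\Theta=\rho^{1,1}+c\,\omega+\hat\alpha
\]
is orthogonal to $\V$. It is invariant under left translations of $G$, the flow of $v$ and translations of the torus, since these preserve $(g,J)$. So $\Theta|_\cH$ corresponds under $p$ to an invariant Hermitian form on $F$. Let $B(z)$ be the $2\times2$ matrix of this form in the coordinates $z$. We denote the corresponding matrices of $g_F$ and $h$ by the same letters, normalized so that $g_F(0)$ is the identity. Put
\[
\mu=\det(g_F)\,g_F^{-1}Bg_F^{-1},\qquad
\ell(\mu)=\bigl(\partial_1\partial_{\bar1}\mu_{11}-\partial_2\partial_{\bar2}\mu_{22}\bigr)(0).
\]
We compute $\ell(\mu)$ in two ways.

\emph{Step 1: $\ell(\mu)=0$.} Let $\gamma=u\,(z_1dz_2-z_2dz_1)$, where $u$ is supported near $0$ and $u(e^{it}z)=e^{-2it}u(z)$. The form $\psi=\bar\partial\gamma$ is $v$-invariant. Since $\gamma$ annihilates the holomorphic field $v^{1,0}$, so does $\psi$, and hence $\iota_{Iv}\psi=-i\,\iota_v\psi$. Also $d^c\psi=-i\,d\psi$, because $d\psi$ has type $(2,1)$. These identities and $\Lie_v\psi=0$ give all three conditions \eqref{eq:cond}. So the real and imaginary parts of $\hat\psi$ lie in $\V$ and are orthogonal to $\Theta$. Integrating by parts, we get $\int u\,\Xi=0$ with respect to Lebesgue measure, where
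\[
\Xi=-z_2(\partial_{\bar1}\mu_{11}+\partial_{\bar2}\mu_{21})+z_1(\partial_{\bar1}\mu_{12}+\partial_{\bar2}\mu_{22}).
\]
As $\Xi(e^{it}z)=e^{2it}\Xi(z)$, we may take $u$ to be $\overline\Xi$ times a cut-off. Thus $\Xi=0$ near the origin. Apply $\partial_1\partial_2$ at $0$ and take the real part. The off-diagonal terms cancel because $\mu$ is Hermitian, and we obtain $\ell(\mu)=0$.

\emph{Step 2: $\ell(\mu)\ne0$.} Let $B^0$ and $\mu^0$ be the matrices obtained from $\rho^{1,1}+c\,\omega$ for the structure with $\tau=0$, with the same constant $c$. That structure is invariant under $z_1\leftrightarrow z_2$, so $\ell(\mu^0)=0$.

Passing from $0$ to $\tau$ changes $g$ by $9\tau|z_1|^4|dz_1|^2+O(|z|^5)$, and changes $J$ and $\cH$ by $O(|z|^5)$. The form $\rho$ is a quasilinear second-order expression in $(g,J)$. Modulo $O(|z|^3)$, its change therefore depends only on this leading term and on the values of $(g,J)$ along $\{z=0\}$. There $(g,J)$ equals the product structure of $G\times(F,g_0)$. So the change is the same as for that product, where $\rho$ is the Ricci form of $g_0$. It is thus a nonzero multiple of $i\partial\bar\partial\log(1+9\tau|z_1|^4)$, modulo $O(|z|^3)$. Hence
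\[
B=B^0+\operatorname{diag}(a|z_1|^2,0)+h+O(|z|^3),\qquad a\ne0 .
\]
The condition $h(v,v)=0$ reads $\sum h_{jk}z_j\bar z_k=0$. It gives $h(0)=0$, and so $h=O(|z|^2)$ by invariance. It also gives $h_{11}(z_1,0)=h_{22}(0,z_2)=0$, so $\ell(h)=0$. Since $g_F$ changes by $O(|z|^4)$ and is the identity at $0$,
\[
\mu=\mu^0+\operatorname{diag}(a|z_1|^2,0)+h+O(|z|^3).
\]
Therefore $\ell(\mu)=a\ne0$, a contradiction.
\end{proof}

In these examples $\rho^{1,1}\notin\V$. So the unprojected equation with fixed $J$ has no almost-SKT solution either.

\section{Generalized Ricci flow with moving $J$}\label{sec:moving}

We use the following facts from \cite[Chapter~5]{GFS}. On a compact manifold, \eqref{eq:GRF} has a unique maximal smooth solution for each initial pair $(g,T)$ with $dT=0$. If the maximal time is finite, then the Riemann curvature is unbounded.

\subsection{Parallel tensors along generalized Ricci flow}
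Given a solution of \eqref{eq:GRF}, define $Q$ and $u_t\in\operatorname{Aut}(TM)$ by
\[
g(QY,Z)=\tfrac12r(Z,Y),\qquad \partial_tu=Qu,\qquad u_0=\operatorname{Id}.
\]
Then $u_t^*g(t)=g(0)$. This is Uhlenbeck's trick with a skew-symmetric correction; compare \cite{KoS}. The connections $D_t=u_t^{-1}\nabla u_t$ preserve $g(0)$, and
\[
\partial_tD_X=u^{-1}\mathcal A_Xu,\qquad \mathcal A_X=\partial_t\nabla_X+\nabla_XQ .
\]
Let $\mathbb D$ act as $\nabla^-$ on the first slot of $r$ and the first two slots of $R$, and as $\nabla$ on the remaining slots. On two-tensors this is the mixed connection used in \cite{Lee}.

\begin{lem}\label{lem:YM}
Along \eqref{eq:GRF},
\begin{gather}
2g(\mathcal A_XY,Z)=(\mathbb D_{e_a}R)(e_a,X,Y,Z),\label{eq:YM}\\
\partial_t(u^*T)=u^*\cyc g(\mathcal A_\cdot\,\cdot,\cdot).\label{eq:uT}
\end{gather}
\end{lem}

\begin{proof}
The variation formula for the Levi-Civita connection, together with \eqref{eq:GRF}, gives
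\[
2g(\partial_t\nabla_XY,Z)=-\nabla^g_Xr_{ZY}-\nabla^g_Yr_{XZ}+\nabla^g_Zr_{XY}+\tfrac12T_{XYa}(r_{aZ}+r_{Za}).
\]
Moreover,
\[
2g((\nabla_XQ)Y,Z)=\nabla^g_Xr_{ZY}-\tfrac12T_{XZa}r_{aY}-\tfrac12T_{XYa}r_{Za}.
\]
Adding, we find
\begin{align*}
2g(\mathcal A_XY,Z)&=-\nabla^g_Yr_{XZ}+\nabla^g_Zr_{XY}+\tfrac12T_{XYa}r_{aZ}-\tfrac12T_{XZa}r_{aY}\\
&=-\mathbb D_Yr_{XZ}+\mathbb D_Zr_{XY}-T_{YZa}r_{Xa}.
\end{align*}
The cyclic sum of the first line is $2\,\partial_tT(X,Y,Z)+2\cyc T(X,Y,QZ)$. This proves \eqref{eq:uT}.

By \eqref{eq:pair}, the second Bianchi identity for $\nabla^-$ reads
\[
\cyc_{U,Y,Z}\bigl[(\mathbb D_UR)(X',X,Y,Z)+R(X',X,T(U,Y),Z)\bigr]=0 .
\]
Put $X'=U=e_a$ and sum, using $(\mathbb D_ZR)_{aXYa}=\mathbb D_Zr_{XY}+T_{Zab}R_{bXYa}$. The terms $T_{Yab}R_{bXZa}$ and $T_{Zab}R_{bXYa}$ cancel against the corresponding torsion terms. What remains is
\[
\mathbb D_aR_{aXYZ}+\mathbb D_Yr_{XZ}-\mathbb D_Zr_{XY}+T_{YZa}r_{Xa}=0,
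\]
which gives \eqref{eq:YM}.
\end{proof}

\begin{thm}\label{thm:hol}
Let $(g(t),T(t))$ solve \eqref{eq:GRF} on a compact manifold, and let $s$ be a tensor field. If $(u_t)_*s$ is $\nabla(t)$-parallel for one value of $t$, then it is parallel for all $t$.
\end{thm}

\begin{proof}
Put $\phi=D_ts$, and let $d_D$ be the exterior covariant derivative. If $R^D$ is the curvature of $D_t$, then $R^Ds=d_D\phi$. By \eqref{eq:YM} and the Leibniz rule,
\[
2\,\partial_t\phi(X)=(\mathbb D_{e_a}d_D\phi)(e_a,X)-R^D(e_a,X)\phi(e_a).
\]
With $L=d_D^*d_D$, this says that on compact time intervals
\[
\partial_t\phi=-\tfrac12L\phi+\mathcal R,\qquad|\mathcal R|\le C(|\phi|+|d_D\phi|).
\]
Let $E=\|\phi\|^2$ and $G=\|d_D\phi\|^2$, with $L^2$-norms taken at time $t$. Then
\begin{align*}
\dot E&=-G+2\langle\mathcal R,\phi\rangle+O(E),\\
\dot G&=-\|L\phi\|^2+2\langle\mathcal R,L\phi\rangle+O(E+G).
\end{align*}
The first formula gives $\dot E\le CE$. So once $E$ vanishes, it remains zero.

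For the other direction we use the log-convexity method of \cite{AN}. Where $E>0$, the quotient $\Lambda=G/E$ satisfies
\[
E\dot\Lambda=-\|L\phi-\Lambda\phi\|^2+2\langle\mathcal R,L\phi-\Lambda\phi\rangle+O(E+G)\le C(E+G).
\]
Hence $\Lambda$ stays bounded forward in time. Since $\dot E\ge-C(1+\Lambda)E$, a positive $E$ cannot reach zero.
\end{proof}

\subsection{The unprojected flow}
On an almost-SKT manifold define $K\in\operatorname{End}(TM)$ by
\begin{equation}\label{eq:K}
g(KX,Y)=4\operatorname{Im}\kappa(X,Y),
\end{equation}
with $\kappa$ as in \eqref{eq:beta}. Then $K$ is skew-adjoint and anticommutes with $J$. It vanishes if $N=0$, and also if $n=3$, by Remark~\ref{rem:six}.

\begin{lem}\label{lem:K}
On every almost-SKT manifold, $[Q,J]=\frac12\Lie_{\theta^\sharp}J+K$.
\end{lem}

\begin{proof}
Both sides anticommute with $J$, so it suffices to compare their $(j,k)$-components. Since $\nabla J=0$, we have $\Lie_{\theta^\sharp}J=[J,\nabla\theta^\sharp+T(\theta^\sharp,\cdot)]$. Thus
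\[
g\bigl(([Q,J]-\tfrac12\Lie_{\theta^\sharp}J)\varepsilon_j,\varepsilon_k\bigr)=i\bigl(r_{kj}+\nabla_j\theta_k+T(\theta^\sharp,\varepsilon_j,\varepsilon_k)\bigr).
\]
By \eqref{eq:B1}, $\nabla_lT_{jk\bar l}=r_{jk}-r_{kj}$. Evaluating \eqref{eq:dT} on $(\varepsilon_j,\varepsilon_k,\varepsilon_l,\bar\varepsilon_l)$ and using $\nabla\Psi=0$, we get
\[
-\nabla_j\theta_k+\nabla_k\theta_j+r_{jk}-r_{kj}+2\sigma_{jkl\bar l}=0 .
\]
By \eqref{eq:rho}, $r_{jk}+\nabla_j\theta_k$ is skew in $j,k$. Combining the two facts gives $r_{kj}+\nabla_j\theta_k=\sigma_{jkl\bar l}$.

In the expansion of $\sigma_{jkl\bar l}$, the terms $T_{jl\bar m}T_{km\bar l}$ and $-T_{kl\bar m}T_{jm\bar l}$ cancel. This leaves
\[
\sigma_{jkl\bar l}=\Psi_{jkm}\theta_{\bar m}-T_{jk\bar m}\theta_m-2\beta_{jk}.
\]
Since $T(\theta^\sharp,\varepsilon_j,\varepsilon_k)=\Psi_{jkm}\theta_{\bar m}+T_{jk\bar m}\theta_m$, the component in question equals $-2i\kappa_{jk}=g(K\varepsilon_j,\varepsilon_k)$.
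\end{proof}

\begin{thm}\label{thm:moving}
Let $(M,g_0,J_0)$ be a compact almost-SKT manifold of any dimension. Then \eqref{eq:newflow}, with $K$ given by \eqref{eq:K}, has a unique maximal smooth solution $(g(t),J(t))$ of almost-SKT structures starting at $(g_0,J_0)$. Moreover:
\begin{enumerate}
\item the pull-back of $(g,T)$ by the flow of $\frac12\theta^\sharp$ is the maximal solution of generalized Ricci flow \eqref{eq:GRF};
\item if the maximal time is finite, then the Riemann curvature is unbounded;
\item the isomorphism class of $(T_xM,g,J,N)$ is independent of $x$ and $t$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $(\tilde g,\tilde T)$ be the maximal solution of \eqref{eq:GRF} starting at $(g_0,T_0)$, and put $\tilde J=uJ_0u^{-1}$. Then $\tilde J$ is $\tilde g$-orthogonal, and it is parallel by Theorem~\ref{thm:hol}. So $(\tilde g,\tilde J)$ is almost-SKT with characteristic torsion $\tilde T$.

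By \eqref{eq:rho}, $\rho^{1,1}(\cdot,J\cdot)=-\operatorname{Sym}(r+\nabla\theta)$ on any almost-SKT manifold; this is \cite[Proposition~6.1]{FS}. With Lemma~\ref{lem:K} we obtain
\[
\partial_t\tilde g=\tilde\rho^{1,1}(\cdot,\tilde J\cdot)+\tfrac12\Lie_{\tilde\theta^\sharp}\tilde g,\qquad
\partial_t\tilde J=[Q,\tilde J]=\tilde K+\tfrac12\Lie_{\tilde\theta^\sharp}\tilde J .
\]
Pulling back by the flow of $-\frac12\tilde\theta^\sharp$ gives a solution of \eqref{eq:newflow} satisfying (1) and (2). By \eqref{eq:YM}, $\mathcal A_X$ commutes with $\tilde J$, so the right-hand side of \eqref{eq:uT} has no $(3,0)$-part. Hence $u^*\tilde\Psi$ is independent of $t$. Together with Lemma~\ref{lem:par}, this proves (3).

For uniqueness, let $(g,J)$ be any almost-SKT solution and fix a time $t_0$. The solution just constructed from the datum $(g(t_0),J(t_0))$ has the same $\partial_tg$ and $\partial_tJ$ at $t_0$. By \eqref{eq:T} it also has the same $\partial_tT$, namely $-\frac12d\delta T-\frac12\Lie_{\theta^\sharp}T$. So the pull-back of $(g,T,J)$ by the flow of $\frac12\theta^\sharp$ solves \eqref{eq:GRF} and the linear equation $\partial_tJ=[Q,J]$. It must equal $(\tilde g,\tilde T,\tilde J)$. The inverse diffeomorphisms are then the flow of $-\frac12\tilde\theta^\sharp$, which determines $(g,J)$.
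\end{proof}

\begin{remark}
In the notation of \cite[Proposition~6.5]{FS}, the theorem says that on a compact manifold the overdetermined lifting equation $\mathscr R_{g,J}K=-\frac12\mathfrak D_J$ is always solvable, with the solution \eqref{eq:K}. Theorem~\ref{thm:hol} also gives a backward statement. If a generalized Ricci flow on a compact manifold comes from an almost-SKT or a pluriclosed structure at some time, then it does so at all earlier times.
\end{remark}

\section{Further questions}\label{sec:q}

\begin{enumerate}
\item \emph{Long-time behaviour.} Under (OE), the pair $(g,T)$ evolves along \eqref{eq:newflow} only by diffeomorphisms. For degenerate $N$ we do not determine the maximal time, a problem which contains the corresponding one for pluriclosed flow. The case where $\cH$ has complex rank one is a natural first step.
\item \emph{Weak solutions.} Theorem~\ref{thm:illposed} excludes smooth solutions of \eqref{eq:flow}. We do not know whether solutions of finite regularity exist for all compact initial data when $n\ge5$.
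\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AN} S. Agmon and L. Nirenberg, \emph{Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space}, Comm. Pure Appl. Math. 20 (1967), 207--229.

\bibitem{Ar} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. 36 (1957), 235--249.

\bibitem{BCG} H. Bursztyn, G. R. Cavalcanti and M. Gualtieri, \emph{Reduction of Courant algebroids and generalized complex structures}, Adv. Math. 211 (2007), 726--765.

\bibitem{Cu} A. Cusenza, \emph{T-duality and the canonical symmetries of string backgrounds}, arXiv:2612.04214.

\bibitem{DRSV} G. W. Delius, M. Ro\v cek, A. Sevrin and P. van Nieuwenhuizen, \emph{Supersymmetric sigma models with non-vanishing Nijenhuis tensor and their operator product expansion}, Nuclear Phys. B 324 (1989), 523--531.

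\bibitem{FOS} J. M. Figueroa-O'Farrill and S. Stanciu, \emph{Equivariant cohomology and gauged bosonic $\sigma$-models}, arXiv:hep-th/9407149.

\bibitem{FS} A. Fino and J. Saavedra, \emph{Almost Hermitian geometry and generalized Ricci flow}, arXiv:2610.02519.

\bibitem{FI} T. Friedrich and S. Ivanov, \emph{Parallel spinors and connections with skew-symmetric torsion in string theory}, Asian J. Math. 6 (2002), 303--335.

\bibitem{GFS} M. Garcia-Fernandez and J. Streets, \emph{Generalized Ricci Flow}, University Lecture Series 76, Amer. Math. Soc., 2021.

\bibitem{Ham} R. S. Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. 24 (1986), 153--179.

\bibitem{Har} D. K. Harrison, \emph{A Grothendieck ring of higher degree forms}, J. Algebra 35 (1975), 123--138.

\bibitem{HPS} P. S. Howe, G. Papadopoulos and V. Stojevic, \emph{Covariantly constant forms on torsionful geometries from world-sheet and spacetime perspectives}, arXiv:1004.2824.

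\bibitem{Iv} S. Ivanov, \emph{Torsion and curvature of ACYT and AHKT 8-manifold}, arXiv:2607.16752.

\bibitem{IS} S. Ivanov and N. Stanchev, \emph{The Riemannian curvature identities on almost Calabi--Yau with torsion 6-manifold and generalized Ricci solitons}, Results Math. 79 (2024).

\bibitem{KS} A. Kennon and J. Streets, \emph{The canonical symmetry reduction of string backgrounds}, arXiv:2511.20773.

\bibitem{KoS} E. Kopfer and J. Streets, \emph{Bochner formulas, functional inequalities and generalized Ricci flow}, J. Funct. Anal. 284 (2023).

\bibitem{Ko} B. Kotschwar, \emph{Ricci flow and the holonomy group}, arXiv:1105.3722.

\bibitem{Lee} K.-H. Lee, \emph{Stability and moduli space of generalized Ricci solitons}, arXiv:2303.00149.

\bibitem{LM} O. Lunin and J. Maldacena, \emph{Deforming field theories with $U(1)\times U(1)$ global symmetry and their gravity duals}, J. High Energy Phys. 05 (2005), 033.

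\bibitem{PR} F. Podest\`a and A. Raffero, \emph{Bismut Ricci flat manifolds with symmetries}, arXiv:2202.00417.

\bibitem{St} L. Stecker, \emph{Reducible holonomy in closed torsion geometries}, arXiv:2602.01458.

\bibitem{ST1} J. Streets and G. Tian, \emph{A parabolic flow of pluriclosed metrics}, Int. Math. Res. Not. (2010), 3101--3133.

\bibitem{ST2} J. Streets and G. Tian, \emph{Generalized K\"ahler geometry and the pluriclosed flow}, Nuclear Phys. B 858 (2012), 366--376.

\end{thebibliography}

\end{document}
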